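\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\rsd}{\varphi^{\mathrm{RSD}}}
\newcommand{\cL}{\mathcal{L}}

\title{\bfseries Tight Envy Bounds for Efficient and\\ Strategy-Proof Random Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the least envy that a strategy-proof and ex post efficient rule can guarantee when $n$ objects are assigned by lottery to $n$ agents who report strict rankings. For every $n\ge3$, Random Serial Dictatorship (RSD) is optimal: if some such rule meets a multiplicative bound on envy, an additive bound, or a combination of the two, then so does RSD. No symmetry is assumed, and efficiency can be weakened to pair efficiency. We compute the optimal bounds for each $n$. The optimal envy ratio tends to $\sqrt2$, and the optimal additive envy tends to $1/4$. Thus the factor $\sqrt2$ recently established for RSD is unavoidable for the whole class of rules, even though the class contains other symmetric rules once $n\ge5$. The proof shows that all its anonymous members agree on the probabilities responsible for worst-case envy.
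\end{abstract}

\noindent\textbf{Keywords:} random assignment; Random Serial Dictatorship; envy ratio; strategy-proofness; pair efficiency.

\noindent\textbf{JEL Classification:} C78; D47; D63.

\section{Introduction}

We study envy in \emph{random assignment}. Each agent reports a strict ranking of indivisible objects and must receive one of them, and money cannot be used. A \emph{rule} turns the reports into a lottery over assignments. Dormitory rooms, offices, and public housing are often allocated this way, usually by \emph{Random Serial Dictatorship} (RSD), which lets the agents choose one after another in a random order.

RSD is strategy-proof and ex post efficient, but an agent may prefer another agent's lottery to her own. Some envy is the price of the other two properties: with three or more agents, no strategy-proof and ex post efficient rule is envy-free (\citealp{nesterov}). For RSD itself, the size of the problem is now understood. \citet{feldman} placed its worst-case envy ratio between $\sqrt2$ and $2$, and \citet{connor} proved that the answer is $\sqrt2$. These results leave open whether a different rule could do better.

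Two difficulties stand in the way of an answer. First, RSD has competitors. It is the only strategy-proof, ex post efficient rule that treats equals equally when there are at most four agents, but this characterization fails with five or more (\citealp{bm,be25,bzh}). Second, the ratio $\sqrt2$ is approached only as the market grows. Small markets, where the rule is pinned down, yield a lower bound of just $9/7$.

In this paper, we show that no rule does better, in a market of any size. Any bound on envy that is guaranteed by some strategy-proof and efficient rule is guaranteed by RSD (Theorem~\ref{thm:main}). The efficiency requirement can be as weak as \emph{pair efficiency}, which only excludes outcomes where two agents want to swap. With $n$ agents and $n$ objects, the smallest achievable envy ratio is
\[
\rho_n=1+\max_{1\le r\le n-2}\ \frac{2r(n-1-r)}{n(n-1)+r(r+1)},
\]
which tends to $\sqrt2$. The smallest achievable additive envy is $\lfloor (n-1)^2/4\rfloor/(n(n-1))$, which tends to $1/4$ (Corollary~\ref{cor:constants}). The same bounds are optimal for ex post efficient rules when objects outnumber agents (Corollary~\ref{cor:more}).

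The main step is a local substitute for the failed characterization. We identify $n-2$ \emph{critical profiles} that account for the worst-case envy of RSD (Proposition~\ref{prop:rsd}). We then prove that every anonymous, strategy-proof, and pair efficient rule has exactly the same envy as RSD for the relevant pair of agents at these profiles (Theorem~\ref{thm:rigid}). The argument interpolates: the gap between the rule and RSD is controlled by a polynomial in the number of agents of one type, and this polynomial has more zeros than its degree.

Section~\ref{sec:model} presents the model. Section~\ref{sec:rsd} treats RSD, Section~\ref{sec:general} treats arbitrary rules, and Section~\ref{sec:more} allows surplus objects. Section~\ref{sec:lit} reviews related work. The longer proofs are in the appendix.

\section{Model}\label{sec:model}

Let $N=\{1,\dots,n\}$ be a set of $n\ge3$ \emph{agents}, and let $O$ be a set of $n$ \emph{objects}. A \emph{ranking} is a strict linear order on $O$, written as a list from best to worst. A set $U\subseteq O$ is a \emph{top set} of a ranking if the ranking places every object of $U$ above every object outside $U$. A \emph{profile} $P=(P_i)_{i\in N}$ specifies a ranking for each agent.

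An \emph{assignment} is a bijection from $N$ to $O$. A \emph{rule} $\varphi$ selects a lottery $\varphi(P)$ over assignments at each profile $P$. We write $\varphi_i(P,U)$ for the probability that agent $i$ receives an object in $U$.

\subsection{Properties of rules}

\subsubsection{Efficiency}

\begin{definition}
A rule satisfies \emph{ex post Pareto efficiency} (PE) if, at each profile, it puts positive probability only on Pareto efficient assignments. It satisfies \emph{pair efficiency} (PAIR) if, at each profile, it puts no probability on an assignment in which two agents each prefer the other's object.
\end{definition}

Clearly, PE implies PAIR.

\subsubsection{Incentives and anonymity}

\begin{definition}
A rule $\varphi$ satisfies \emph{strategy-proofness} (SP) if
$\varphi_i(P,U)\ge\varphi_i((P_i',P_{-i}),U)$
for each profile $P$, agent $i$, ranking $P_i'$, and top set $U$ of $P_i$.
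\end{definition}

This is the usual requirement that truthful reporting maximize expected utility for every utility function consistent with the agent's ranking.

\begin{definition}
A rule satisfies \emph{anonymity} (AN) if permuting the agents' reports permutes their individual lotteries in the same way.
\end{definition}

\subsubsection{Envy}

\begin{definition}
Let $\rho\ge1$ and $\varepsilon\ge0$. A rule $\varphi$ is \emph{$(\rho,\varepsilon)$-envy-free} if, for each profile $P$, all agents $i\ne j$, and each top set $U$ of $P_i$,
\[
\varphi_j(P,U)\le\rho\,\varphi_i(P,U)+\varepsilon.
\]
\end{definition}

Envy-freeness in the usual sense is the case $(\rho,\varepsilon)=(1,0)$. The \emph{envy ratio} of a rule is the infimum of those $\rho$ for which it is $(\rho,0)$-envy-free. Its \emph{additive envy} is the least $\varepsilon$ for which it is $(1,\varepsilon)$-envy-free.

The definition has an equivalent cardinal form. For every utility function $u:O\to[0,1]$ that weakly decreases along $P_i$, the expected utility of $j$'s lottery must be at most $\rho$ times that of $i$'s lottery, plus $\varepsilon$. Indeed, such a function is a nonnegative combination of indicators of top sets, with total weight at most one.

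\subsection{Random Serial Dictatorship}

The rule $\rsd$ orders the agents uniformly at random. Each agent in turn takes her favorite object among those that remain.

\begin{example}\label{ex:three}
Let $O=\{a,b,y\}$, with $P_1:a,b,y$, and $P_2:b,a,y$, and $P_3:a,y,b$. Agent~1 receives $a$ or $b$ unless she chooses last. Agent~2 receives $b$ unless the order is $3,1,2$, in which case she receives $y$. Hence $\rsd_1(P,\{a,b\})=2/3$ and $\rsd_2(P,\{a,b\})=5/6$. If agent~1 values $a$ and $b$ at nearly $1$ and values $y$ at $0$, she envies agent~2 by a factor of nearly $5/4$.\hfill$\diamond$
\end{example}

The following properties are standard (\citealp{as98,bm}).

\begin{fact}\label{fact:rsd}
$\rsd$ satisfies PE, SP, and AN.
\end{fact}

\section{Envy under Random Serial Dictatorship}\label{sec:rsd}

Example~\ref{ex:three} extends to larger markets. Fix $r\in\{1,\dots,n-2\}$ and put $k=n-1-r$. Name the objects $a$, $b$, $x_1,\dots,x_{r-1}$, and $y_1,\dots,y_k$, and consider the rankings
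\begin{align*}
c&:\ x_1,\dots,x_{r-1},\,a,\,y_1,\dots,y_k,\,b,\\
p&:\ a,\,b,\,x_1,\dots,x_{r-1},\,y_1,\dots,y_k,\\
q&:\ b,\,x_1,\dots,x_{r-1},\,a,\,y_1,\dots,y_k.
\end{align*}
In the \emph{critical profile} $P^r$, agent~1 reports $p$, agent~2 reports $q$, and everyone else reports $c$. Agent~1 competes for $a$ with the whole market, while agent~2 competes for $b$ with agent~1 alone. Define
\[
\alpha_r=\frac12+\frac{r(r+1)}{2n(n-1)},\qquad
\beta_r=\alpha_r+\frac{rk}{n(n-1)}.
\]

\begin{lemma}\label{lem:values}
$\rsd_1(P^r,\{a,b\})=\alpha_r$ and $\rsd_2(P^r,\{b\})=\beta_r$.
\end{lemma}

Since $\{a,b\}$ is a top set of $p$, agent~1 envies agent~2. No other profile is worse for RSD.

\begin{proposition}\label{prop:rsd}
$\rsd$ is $(\rho,\varepsilon)$-envy-free if and only if
\begin{equation}\label{eq:frontier}
\beta_r\le\rho\,\alpha_r+\varepsilon\qquad\text{for each }r\in\{1,\dots,n-2\}.
\end{equation}
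\end{proposition}

Proposition~\ref{prop:rsd} is a finite-market form of the $\sqrt2$ theorem of \citet{connor}. We include a short proof because the exact inequalities are needed below.

\section{Envy under arbitrary rules}\label{sec:general}

Our key result says that the probabilities in Lemma~\ref{lem:values} are forced by the axioms.

\begin{theorem}\label{thm:rigid}
If $\varphi$ satisfies PAIR, SP, and AN, then for each $r\in\{1,\dots,n-2\}$,
\[
\varphi_1(P^r,\{a,b\})=\alpha_r\qquad\text{and}\qquad\varphi_2(P^r,\{b\})=\beta_r.
\]
\end{theorem}

The proof (Appendix~\ref{app:rigid}) studies the difference between $\varphi$ and $\rsd$. Suppose an agent moves a commonly disliked object to just below one of her top sets. Her probability of that set is unchanged, and it can now be read off from the other agents' probabilities of the disliked object. Each of those is independent of its holder's ranking of the better objects. The difference is therefore a sum of terms, each of which ignores one agent.

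These terms inherit the constraints that we started with, so the step can be repeated, once for each of $y_k,\dots,y_1$. After $k$ steps, each term depends on only $r-1$ agents. If agents either report $c$ or move $a$ to the top of $c$, the sum is a polynomial of degree at most $r-1$ in the number who report $c$. Pair efficiency supplies $r$ zeros, so the polynomial vanishes.

Averaging over the names of the agents removes the anonymity assumption and gives our main result.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $\rho\ge1$, and $\varepsilon\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some rule satisfying PAIR and SP is $(\rho,\varepsilon)$-envy-free.
\item[(ii)] $\rsd$ is $(\rho,\varepsilon)$-envy-free.
\item[(iii)] The inequalities \eqref{eq:frontier} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:rsd} shows that (iii) implies (ii), and Fact~\ref{fact:rsd} shows that (ii) implies (i).

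Let $\varphi$ be as in (i). Define $\bar\varphi$ by drawing a uniformly random permutation $\pi$ of $N$, running $\varphi$ with agent $\pi(i)$ reporting $P_i$, and giving agent $i$ the object assigned to $\pi(i)$. Then $\bar\varphi$ satisfies AN and PAIR. It also satisfies SP and is $(\rho,\varepsilon)$-envy-free, since these are linear inequalities that hold for each $\pi$. By Theorem~\ref{thm:rigid},
\[
\beta_r\le\bar\varphi_2(P^r,\{a,b\})\le\rho\,\bar\varphi_1(P^r,\{a,b\})+\varepsilon=\rho\,\alpha_r+\varepsilon
\]
for each $r$, which is (iii).
\end{proof}

\begin{corollary}\label{cor:constants}
Among the rules satisfying PAIR and SP, the minimum envy ratio is $\rho_n$ and the minimum additive envy is $\lfloor(n-1)^2/4\rfloor/(n(n-1))$. Both are attained by $\rsd$. Moreover, $\rho_n<\sqrt2$ and $\rho_n\to\sqrt2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the two minima are $\max_r\beta_r/\alpha_r$ and $\max_r(\beta_r-\alpha_r)$, which are the stated numbers. With $\tau=r/(n-1)$,
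\[
\frac{\beta_r}{\alpha_r}-1=\frac{2\tau(1-\tau)}{1+\tau^2+(1+\tau)/(n-1)}<\frac{2\tau(1-\tau)}{1+\tau^2}\le\sqrt2-1.
\]
The last step uses the identity
\[
(\sqrt2-1)(1+\tau^2)-2\tau(1-\tau)=(\sqrt2+1)\bigl(\tau-(\sqrt2-1)\bigr)^2.
\]
Letting $n\to\infty$ with $\tau\to\sqrt2-1$ gives the limit.
\end{proof}

Table~\ref{tab:values} lists some values. Neither axiom can be dropped. The uniform lottery over assignments is envy-free and satisfies SP. The probabilistic serial rule of \citet{bm} is envy-free and satisfies PE.

\begin{table}[ht]
\centering
\caption{Optimal envy bounds under PAIR and SP}\label{tab:values}
\begin{tabular}{lcccccc}
\toprule
$n$ & $3$ & $4$ & $5$ & $6$ & $10$ & limit\\
\midrule
Envy ratio & $5/4$ & $9/7$ & $17/13$ & $4/3$ & $15/11$ & $\sqrt2$\\
Additive envy & $1/6$ & $1/6$ & $1/5$ & $1/5$ & $2/9$ & $1/4$\\
\bottomrule
\end{tabular}
\end{table}

\section{Extension: More objects than agents}\label{sec:more}

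Suppose now that $|O|>n$, so that an assignment is an injection from $N$ to $O$. All other definitions are unchanged.

\begin{corollary}\label{cor:more}
If $|O|>n$, then Theorem~\ref{thm:main} and Corollary~\ref{cor:constants} hold with PE in place of PAIR.
\end{corollary}

\begin{proof}
Fact~\ref{fact:rsd} and the proof that \eqref{eq:frontier} is sufficient in Proposition~\ref{prop:rsd} apply whenever $|O|\ge n$. It remains to show that (i) implies (iii). Consider the profiles at which everyone ranks the same $|O|-n$ objects last, in a fixed order. A Pareto efficient assignment never uses these objects. The rule therefore induces a rule for the other $n$ objects that satisfies PAIR and SP and is $(\rho,\varepsilon)$-envy-free. Theorem~\ref{thm:main} applies to the induced rule.
\end{proof}

\section{Related literature and discussion}\label{sec:lit}

The conflict between efficiency, fairness, and incentives in random assignment goes back to \citet{zhou} and \citet{bm}. \citet{nesterov} proves that ex post efficiency, envy-freeness, and strategy-proofness are incompatible. \citet{sp} and \citet{be23} keep exact envy-freeness and show that even much weaker notions of efficiency must then be given up. Theorem~\ref{thm:main} measures the opposite compromise, in which efficiency is kept and envy-freeness is relaxed. Its efficiency requirement is that of \citet{ekici}, imposed ex post.

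The closest papers are \citet{feldman} and \citet{connor}, which bound the envy of RSD. The constant $\sqrt2$ for that rule is theirs, as is the use of a pair of agents who rank the same top set differently to approach it. The proof of Proposition~\ref{prop:rsd}, like that of \citet{connor}, isolates the envious agent and the envied agent from the rest of the market. Our contribution is the matching lower bound for all other rules, in every market size.

Theorem~\ref{thm:rigid} complements work on characterizations of RSD. With as many objects as agents, PE, SP, and equal treatment of equals determine the assignment probabilities for $n=3$ (\citealp{bm}) and $n=4$ (\citealp{bzh}). This gives the first two columns of Table~\ref{tab:values} under PE. For $n\ge5$ there are other anonymous rules with these properties (\citealp{be25}). Theorem~\ref{thm:rigid} shows that the freedom they exploit does not reach the probabilities that govern worst-case envy.

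Several ingredients of the proof are familiar. That SP fixes the probability of a top set is a standard observation (\citealp{gibbard,ms}). Moving an object to just below a top set imitates the truncation at an outside option used by \citet{erdil}. Sums of terms that each ignore one agent arise in the study of budget balance for Groves mechanisms (\citealp{holmstrom,walker}). Here that decomposition is iterated to bound a degree.

Three questions are not settled by our results. First, our rules take rankings as input, and we do not know whether strategy-proof rules that elicit cardinal utilities can guarantee less envy. Second, when agents outnumber objects, being unassigned cannot be moved up in a ranking, so our lower-bound argument does not apply. Third, optimal worst-case envy does not imply that RSD is undominated. Whether some efficient and strategy-proof rule stochastically dominates it with $n\ge6$ agents and as many objects is a separate question, raised by \citet{bzh} and left open by \citet{cp}.

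\appendix
\section{Proofs}

For the first two proofs, describe a random order as follows. Fix two agents and the relative order $\sigma$ of the other $n-2$. The two agents can be inserted into $\sigma$ in $n(n-1)$ equally likely ways, which we call \emph{placements}. An inserted agent is in \emph{slot} $t\in\{0,\dots,n-2\}$ if exactly $t$ agents of $\sigma$ precede her. Of the $n$ placements that put her in slot $t$, the other inserted agent is earlier in $t+1$ and later in $n-1-t$.

Since $n-1=r+k$, we have $n(n-1)=r(r+1)+k(k+1)+2rk$, and so
\begin{equation}\label{eq:alpha}
n(n-1)\alpha_r=rn+\tfrac12k(k+1),\qquad n(n-1)(1-\beta_r)=\tfrac12k(k+1).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:values}}

Insert agents 1 and 2 into the order of the others. An agent reporting $c$ takes $b$ only if she is last. Until agent~1 has chosen, $a$ is taken only by the $r$th agent reporting $c$.

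Agent~1 therefore misses $\{a,b\}$ exactly when agent~2 precedes her and her slot is at least $r$. This happens in $\sum_{t=r}^{n-2}(t+1)=\frac12\bigl(n(n-1)-r(r+1)\bigr)$ placements, which gives $\alpha_r$.

Agent~2 misses $b$ exactly when agent~1 precedes her and is in a slot $t\ge r$. This happens in $\sum_{t=r}^{n-2}(n-1-t)=\frac12k(k+1)$ placements, which gives $\beta_r$ by \eqref{eq:alpha}.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:rsd}}

Necessity follows from Lemma~\ref{lem:values}. For sufficiency, assume \eqref{eq:frontier}. Fix a profile, agents $i\ne j$, a top set $U$ of $P_i$, and the order $\sigma$ of the other agents. It suffices to prove the envy bound conditional on $\sigma$.

Let $S_t$ be the set of objects taken by the first $t$ agents of $\sigma$ when $i$ and $j$ are absent. If one more agent is inserted anywhere among these $t$, the resulting $t+1$ agents take $S_t$ and exactly one extra object. This is true immediately after the inserted agent chooses. It remains true after each later agent, who either takes the same object as before or finds that it is the extra object and takes a new one.

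Let $r$ be the number of slots $t$ with $|U\setminus S_t|\ge2$, and let $e$ be the number with $|U\setminus S_t|=1$. The sets $S_t$ increase, so these are the first $r$ slots and the next $e$ slots, respectively. In the latter slots, $U\setminus S_t$ is always the same singleton $\{o\}$. Put
\[
A=rn+\sum_{t=r}^{r+e-1}(n-1-t).
\]

Agent $i$ receives an object of $U$ whenever one remains. One does remain if her slot is below $r$, or if her slot is below $r+e$ and $j$ is later. Thus $i$ receives an object of $U$ in at least $A$ placements.

Agent $j$ cannot receive an object of $U$ in a slot $t\ge r+e$. Suppose that $r\le t<r+e$. If $i$ is earlier and in a slot at least $r$, then $i$ takes $o$, and $U$ is exhausted before $j$'s turn. So $j$ can receive an object of $U$ only if $i$ is later ($n-1-t$ placements) or $i$ is in a slot below $r$ ($r$ placements). Thus $j$ receives an object of $U$ in at most $A+re$ placements.

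It remains to show that $re-(\rho-1)A\le n(n-1)\varepsilon$. This is clear if $re=0$. Otherwise $1\le r\le n-2$ and $1\le e\le k$, where $k=n-1-r$. The sum in $A$ consists of the largest $e$ numbers among $1,\dots,k$, so \eqref{eq:alpha} gives $A\ge(e/k)\,n(n-1)\alpha_r$. Hence
\[
re-(\rho-1)A\le\frac ek\,n(n-1)(\beta_r-\rho\alpha_r)\le n(n-1)\varepsilon.\tag*{$\blacksquare$}
\]

\subsection{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}

Let $\varphi$ satisfy PAIR, SP, and AN, and fix $r$. We treat collections of rankings as multisets. Thus $Q+R$ and $Q-R$ add and remove one copy of $R$, the symbol $c^s$ denotes $s$ copies of $c$, and sums over a multiset count multiplicities. For a ranking $R$ and an object $o$, let $B(R,o)$ be the set of objects that $R$ ranks above $o$. We write $U\cup o$ for $U\cup\{o\}$, and put $X=\{x_1,\dots,x_{r-1}\}$.

If $U$ is a top set of two rankings, applying SP in both directions shows that they give an agent the same probability of $U$. By AN, this probability depends only on $U$ and on the multiset $Q$ of the other $n-1$ reports. Let $d(U;Q)$ be this probability under $\varphi$ minus the same probability under $\rsd$. In particular, $d(\emptyset;Q)=d(O;Q)=0$.

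For an agent who reports $R$ against $Q$, the difference between her probabilities of $o$ under the two rules is $d(B(R,o)\cup o;Q)-d(B(R,o);Q)$. Both rules assign every object. Hence, for each multiset $P$ of $n$ rankings and each object $o$,
\begin{equation}\label{eq:balance}
\sum_{R\in P}\bigl[d(B(R,o)\cup o;P-R)-d(B(R,o);P-R)\bigr]=0.
\end{equation}
We call \eqref{eq:balance} the \emph{balance equation for $o$ at $P$}. An agent who cannot receive $o$ in any pair efficient assignment contributes zero to it.

\begin{claim}\label{cl:swap}
Let $o\in U$.
\begin{enumerate}
\item[(i)] If $z\notin U$ and every ranking in $Q$ places $z$ above $o$, then $d(U\cup z;Q)=d(U;Q)$.
\item[(ii)] If every ranking in $Q$ places $o$ last, then $d(U;Q)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
For (i), let the agent rank $U$ first and $z$ next. If she received $z$, she and the holder of $o$ would both gain from swapping. So she receives $z$ with probability zero under both rules. For (ii), use (i) to add the objects outside $U$ one at a time.
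\end{proof}

The next claim lets us cancel a sum over omitted agents.

\begin{claim}\label{cl:cancel}
Let $\mathcal T$ be a nonempty set of rankings, and let $f$ be a real function on the multisets of size $s\ge0$ drawn from $\mathcal T$. If $\sum_{R\in Q}f(Q-R)=0$ for each multiset $Q$ of size $s+1$ drawn from $\mathcal T$, then $f=0$.
\end{claim}

\begin{proof}
Fix $R_0\in\mathcal T$. We show $f(Q')=0$ by induction on the number of members of $Q'$ that differ from $R_0$. In the equation for $Q=Q'+R_0$, the terms with $R=R_0$ add up to a positive multiple of $f(Q')$. Any other term evaluates $f$ at a multiset with fewer members different from $R_0$, and so it is zero.
\end{proof}

For $j\in\{0,\dots,k\}$, let $O_j=X\cup\{a\}\cup\{y_1,\dots,y_j\}$. Let $\cL_j$ be the set of rankings that end with $y_{j+1},\dots,y_k,b$, in that order, and that place $a$ above $y_1,\dots,y_j$. Then $c\in\cL_0\subseteq\cL_1\subseteq\dots\subseteq\cL_k$, and $O_j$ is a top set of every ranking in $\cL_j$.

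A \emph{system of level $j$} is a real function $g(U;Q)$, defined for sets $U$ with $a\in U\subseteq O_j$ and multisets $Q$ of $r+j-1$ rankings from $\cL_j$, that has three properties.
\begin{enumerate}
\item[(G1)] $g(O_j;Q)=0$ for each $Q$.
\item[(G2)] For each multiset $P$ of $r+j$ rankings from $\cL_j$ and each $i\in\{1,\dots,j\}$,
\[
\sum_{R\in P}\bigl[g(B(R,y_i)\cup y_i;P-R)-g(B(R,y_i);P-R)\bigr]=0.
\]
\item[(G3)] If $i\in\{1,\dots,j\}$, $y_i\in U$, $z\in O_{i-1}\setminus U$, and every ranking in $Q$ places $z$ above $y_i$, then $g(U\cup z;Q)=g(U;Q)$.
\end{enumerate}

\begin{claim}\label{cl:start}
The function $g_k(U;Q)=d(U;p+Q)-d(O\setminus\{b\};p+Q)$ is a system of level $k$.
\end{claim}

\begin{proof}
The sizes agree because $r+k-1=n-2$, and (G1) holds because $O_k=O\setminus\{b\}$.

For (G2), use the balance equation for $y_i$ at $p+P$. The agent reporting $p$ contributes zero by Claim~\ref{cl:swap}(ii), since $b\in B(p,y_i)$ and every ranking in $P$ places $b$ last. The remaining terms are those in (G2), because the subtracted term of $g_k$ cancels within each bracket.

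Finally, $p$ places every object of $O_{i-1}$ above $y_i$, so (G3) follows from Claim~\ref{cl:swap}(i).
\end{proof}

\begin{claim}\label{cl:peel}
Let $j\ge1$ and let $g$ be a system of level $j$. There is a system $g'$ of level $j-1$ such that
\begin{equation}\label{eq:peel}
g(U;Q)=\sum_{R\in Q}g'(U;Q-R)
\end{equation}
whenever $a\in U\subseteq O_{j-1}$ and $Q$ consists of $r+j-1$ rankings from $\cL_{j-1}$.
\end{claim}

\begin{proof}
For each such $U$, fix a ranking $T_U\in\cL_j$ that begins with $a$, continues with the rest of $U$, and places $y_j$ next. For a multiset $Q'$ of $r+j-2$ rankings from $\cL_{j-1}$, define
\[
g'(U;Q')=-g(O_{j-1};Q'+T_U).
\]

To prove \eqref{eq:peel}, apply (G2) with $i=j$ and $P=Q+T_U$. Every ranking in $Q$ places all of $O_{j-1}$ above $y_j$. So repeated use of (G3), followed by (G1), gives $g(U\cup y_j;Q)=g(O_j;Q)=0$. The term of $T_U$ is therefore $-g(U;Q)$. For $R\in Q$ we have $B(R,y_j)=O_{j-1}$, so by (G1) the term of $R$ is
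\[
-g(O_{j-1};Q-R+T_U)=g'(U;Q-R).
\]
This proves \eqref{eq:peel}. We now verify the three properties for $g'$.

\emph{(G1).} Apply (G2) for $g$ with $i=j$ and $P$ drawn from $\cL_{j-1}$. This gives $\sum_{R\in P}g(O_{j-1};P-R)=0$. By Claim~\ref{cl:cancel}, $g(O_{j-1};\cdot)$ vanishes on multisets drawn from $\cL_{j-1}$. By \eqref{eq:peel} and Claim~\ref{cl:cancel} again, $g'(O_{j-1};\cdot)=0$.

\emph{(G2).} Fix $i\le j-1$. For a multiset $P'$ of $r+j-1$ rankings from $\cL_{j-1}$, let $E(P')$ be the left side of (G2) for $g'$. Let $P$ consist of $r+j$ rankings from $\cL_{j-1}$. Exchanging the order of summation and using \eqref{eq:peel},
\begin{align*}
\sum_{S\in P}E(P-S)
&=\sum_{R\in P}\ \sum_{S\in P-R}\bigl[g'(B(R,y_i)\cup y_i;P-R-S)-g'(B(R,y_i);P-R-S)\bigr]\\
&=\sum_{R\in P}\bigl[g(B(R,y_i)\cup y_i;P-R)-g(B(R,y_i);P-R)\bigr]=0.
\end{align*}
Claim~\ref{cl:cancel} gives $E=0$.

\emph{(G3).} Fix $i\le j-1$, a set $U\subseteq O_{j-1}$ containing $a$ and $y_i$, and $z\in O_{i-1}\setminus U$. Let $\mathcal T$ be the set of rankings in $\cL_{j-1}$ that place $z$ above $y_i$. It contains $c$. Put $f=g'(U\cup z;\cdot)-g'(U;\cdot)$. By \eqref{eq:peel} and (G3) for $g$, the function $f$ satisfies the hypothesis of Claim~\ref{cl:cancel} on $\mathcal T$. Hence $f=0$ there.
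\end{proof}

Let $\ell$ be the ranking obtained from $c$ by moving $a$ to the top, so that $\ell\in\cL_0$. (If $r=1$, then $\ell=c$, and the argument is unaffected.) Define
\begin{align*}
u_s&=d(\{a\};c^s+\ell^{n-1-s}) &&(0\le s\le n-1),\\
v_s&=d(\{a\};p+c^s+\ell^{n-2-s}) &&(0\le s\le n-2),\\
w_s&=d(O\setminus\{b\};p+c^s+\ell^{n-2-s}) &&(0\le s\le n-2).
\end{align*}

\begin{claim}\label{cl:poly}
The difference $v_s-w_s$ is a polynomial in $s$ of degree at most $r-1$.
\end{claim}

\begin{proof}
Starting from $g_k$, apply Claim~\ref{cl:peel} $k$ times to obtain a system $g_0$ of level $0$. By \eqref{eq:peel}, if $Q$ consists of $n-2$ rankings from $\cL_0$, then $g_k(\{a\};Q)$ is $k!$ times the sum of $g_0(\{a\};\cdot)$ over all ways of choosing $r-1$ members of $Q$. Therefore
\[
v_s-w_s=g_k(\{a\};c^s+\ell^{n-2-s})
=k!\sum_{t=0}^{r-1}\binom st\binom{n-2-s}{r-1-t}\,g_0(\{a\};c^t+\ell^{r-1-t}).
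\]
Each product of binomial coefficients is a polynomial in $s$ of degree $r-1$.
\end{proof}

\begin{claim}\label{cl:p}
$d(\{a\};p+c^{n-2})=0$.
\end{claim}

\begin{proof}
Consider the balance equation for $b$ at $p+c^s+\ell^{n-1-s}$. The agent reporting $p$ contributes $-u_s$, by Claim~\ref{cl:swap}(ii). Hence
\begin{equation}\label{eq:b}
u_s+s\,w_{s-1}+(n-1-s)\,w_s=0\qquad(0\le s\le n-1),
\end{equation}
where a term with coefficient zero is omitted.

Let $s\le r-1$, and suppose that $s$ agents report $c$ while all others rank $a$ first. None of these $s$ agents receives $a$ in a pair efficient assignment. If one did, at most $r-2$ objects of $X$ could go to the rest of them. Some object of $X$ would then go to an agent who ranks $a$ first, and the two would gain from swapping. The balance equations for $a$ at $c^s+\ell^{n-s}$ and at $p+c^s+\ell^{n-1-s}$ thus read
\[
(n-s)\,u_s=0\qquad\text{and}\qquad u_s+(n-1-s)\,v_s=0.
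\]
Since $s\le n-3$, we obtain $u_s=v_s=0$ for $s=0,\dots,r-1$. Induction on $s$ in \eqref{eq:b} gives $w_s=0$ on the same range. The polynomial in Claim~\ref{cl:poly} has $r$ zeros, so it is identically zero. In particular, $v_{n-2}=w_{n-2}$.

Summing the balance equations at $c^n$ over the objects of $X\cup a$ gives $d(X\cup a;c^{n-1})=0$. Since $c$ places $X$ above $a$, Claim~\ref{cl:swap}(i) yields $u_{n-1}=0$. Equation~\eqref{eq:b} with $s=n-1$ now gives $w_{n-2}=0$. Hence $v_{n-2}=0$, as claimed.
\end{proof}

\begin{claim}\label{cl:q}
$d(\{a\};q+c^{n-2})=0$.
\end{claim}

\begin{proof}
At $q+c^{n-1}$, the agent reporting $q$ receives $b$ in every pair efficient assignment, since everyone else ranks $b$ last. Summing the balance equations at this profile over the objects of $X\cup a$ gives $(n-1)\,d(X\cup a;q+c^{n-2})=0$. Both $q$ and $c$ place $X$ above $a$, so Claim~\ref{cl:swap}(i) completes the proof.
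\end{proof}

We can now finish. At each of the profiles $p^2+c^{n-2}$ and $p+q+c^{n-2}$, no agent reporting $c$ receives $b$ in a pair efficient assignment. Indeed, she ranks $b$ last, and at least one of the two special agents would hold an object that she ranks below $b$.

The balance equation for $b$ at $p^2+c^{n-2}$ is therefore
\[
2\bigl[d(\{a,b\};p+c^{n-2})-d(\{a\};p+c^{n-2})\bigr]=0.
\]
By Claim~\ref{cl:p}, $d(\{a,b\};p+c^{n-2})=0$. Both $p$ and $c$ place $a$ above $b$, so Claim~\ref{cl:swap}(i) gives
\begin{equation}\label{eq:two}
d(\{b\};p+c^{n-2})=0.
\end{equation}
The balance equation for $b$ at $p+q+c^{n-2}$ is
\[
\bigl[d(\{a,b\};q+c^{n-2})-d(\{a\};q+c^{n-2})\bigr]+d(\{b\};p+c^{n-2})=0.
\]
By Claim~\ref{cl:q} and \eqref{eq:two},
\begin{equation}\label{eq:one}
d(\{a,b\};q+c^{n-2})=0.
\end{equation}
Equations \eqref{eq:one} and \eqref{eq:two} say that $\varphi$ and $\rsd$ agree at $P^r$ on agent~1's probability of $\{a,b\}$ and on agent~2's probability of $b$. Lemma~\ref{lem:values} supplies the values.\hfill$\blacksquare$

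\end{document}
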